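# The geometry of stably equivalent finite dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ and $\Gamma$ be finite dimensional algebras over an algebraically closed field $K$, and let $F$ be any $K$-linear equivalence between their stable module categories. We do not assume that $F$ is induced by a bimodule, or that the algebras are self-injective. We prove that $F$ is nevertheless geometric. In the absence of nodes, $F$ identifies the orbit space of every module variety of $\Lambda$ with an open subset of the orbit space of a module variety of $\Gamma$, by a homeomorphism which preserves all fields of rational invariants. Consequently, $F$ preserves degenerations, irreducible components, Kac decompositions and smooth points. For arbitrary algebras, $F$ matches up the generically indecomposable components, together with the birational types of their moduli. In particular, the dense orbit property and finite general representation type are invariants of stable equivalence.

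## 1. Introduction

Throughout, $K$ is an algebraically closed field of any characteristic, and $\Lambda$, $\Gamma$ are basic $K$-algebras of finite dimension. Generic representation theory asks for the irreducible components of the module varieties $\mathbf{Rep}_{\mathbf d}(\Lambda)$, for the way the general module in a component decomposes, and for the parameters on which it depends. The model is the theory of Kac [8] and Schofield [20] for hereditary algebras. The decomposition theory was extended to all algebras in [5], and the components were determined for truncated path algebras in [7].

For algebras with vanishing radical square, Bleher, Chinburg and Huisgen-Zimmermann [2] found a geometric counterpart to the classical stable equivalence with a hereditary algebra. They used it to import the results of Kac and Schofield, and to settle the dense orbit problem of [4] for these algebras. Kinser and Lőrincz [10] extended the construction to the splitting of any node. This raises the question whether generic representation theory depends only on the stable category.

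We first review what is known. A stable equivalence of Morita type is given by tensoring with a bimodule, and so carries algebraic families to algebraic families; see [3] and [17] for consequences concerning deformations. A general stable equivalence is merely an additive functor between quotient categories. It is known to respect short exact sequences in the absence of nodes ([1, Chapter X], [15]). Krause [11] and Krause–Zwara [13] proved that it preserves generic modules, tameness and polynomial growth. These results do not address closure relations or components. There is also no a priori reason for an abstract functor to act on families in several parameters: for derived categories, this can fail at the generic point of a variety [18].

We answer the question for all stable equivalences. Give the set of orbits $\mathbf{Rep}_{\mathbf d}(\Lambda)/\mathrm{GL}(\mathbf d)$ the quotient topology. By an *invariant subvariety* we mean an irreducible closed $\mathrm{GL}(\mathbf d)$-invariant subset $\mathcal C$. Its field of rational invariants $K(\mathcal C)^{\mathrm{GL}}$ is the function field of the variety which classifies the general modules in $\mathcal C$. Call a map of orbit spaces an *open embedding* if it is a homeomorphism onto an open subset and, for every invariant subvariety $\mathcal C$ whose image has closure $\mathcal C'$, pullback of functions yields an isomorphism $K(\mathcal C')^{\mathrm{GL}}\cong K(\mathcal C)^{\mathrm{GL}}$.

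**Main Theorem.** *Let $F:\underline{\mathrm{mod}}\,\Lambda\to\underline{\mathrm{mod}}\,\Gamma$ be a $K$-linear equivalence.*

**(I)** *Suppose that $\Lambda$ and $\Gamma$ have no nodes and no simple blocks. Then one can choose modules $\Phi M$ in the stable classes of the $FM$ in such a way that, for every $\mathbf d$ and a suitable $\mathbf e$,*
$$\Phi:\ \mathbf{Rep}_{\mathbf d}(\Lambda)/\mathrm{GL}(\mathbf d)\longrightarrow \mathbf{Rep}_{\mathbf e}(\Gamma)/\mathrm{GL}(\mathbf e)$$
*is an open embedding.*

**(II)** *For arbitrary $\Lambda$ and $\Gamma$, the functor $F$ induces a bijection between the irreducible components whose general modules are indecomposable and nonprojective. Corresponding components have isomorphic fields of rational invariants.*

These are Theorems 5.1 and 6.1. We do not claim that $\Phi$ comes from a morphism of schemes. In particular, we show that smoothness is preserved, but do not address finer singularity properties such as normality.

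*Outline of the argument.* Section 2 defines $\Phi$ on isomorphism classes. Section 3 treats curves. Almost all members of a one-parameter family are recognized by their stable maps from a single test module. A special member is reached by transporting the tower of its infinitesimal neighborhoods; such towers are the generalized tubes of Krause [12]. In Section 4 we show that $\Phi$ has a constructible graph, by an interpolation argument modeled on Palais's algebraic version of Hartogs' theorem [16]. Section 5 proves (I), and Section 6 proves (II) and applies it to the dense orbit property.

*Conventions.* Modules are finite dimensional left modules unless stated otherwise. We write $J$ for the radical of $\Lambda$, and $[X,M]=\dim\mathrm{Hom}(X,M)$. The categories of modules modulo projectives and modulo injectives are $\underline{\mathrm{mod}}$ and $\overline{\mathrm{mod}}$, and $\tau:\underline{\mathrm{mod}}\to\overline{\mathrm{mod}}$ is the Auslander–Reiten translation. A *node* is an indecomposable module, neither projective nor injective, such that the almost split sequence starting in it has projective middle term. Equivalently, it is the simple module at a vertex, neither a source nor a sink, through which all paths of length two vanish [14].

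## 2. Prerequisites on stable equivalences and module varieties

Until Section 6, *the algebras $\Lambda$ and $\Gamma$ have no nodes and no simple blocks*, and $F$ is a fixed $K$-linear stable equivalence.

**(A) The map $\Phi$**

Lemmas 2.1 and 2.2 are essentially known ([1, X.1], [15]). We prove them in the form needed here. Put $G=\tau F\tau^{-1}:\overline{\mathrm{mod}}\,\Lambda\to\overline{\mathrm{mod}}\,\Gamma$. The Auslander–Reiten formula provides natural isomorphisms
$$\mathrm{Ext}^1_\Lambda(X,M)\cong\mathrm{Ext}^1_\Gamma(FX,GM).\tag{1}$$
Call $M$ and $N$ *partners* if $N\cong FM$ in $\underline{\mathrm{mod}}\,\Gamma$ and $N\cong GM$ in $\overline{\mathrm{mod}}\,\Gamma$. For an indecomposable $Y$, let $Y\to E(Y)$ be minimal left almost split. The multiplicity of $Y$ as a direct summand of $M$ equals
$$[Y,M]-[E(Y),M]+[\tau^{-1}Y,M].\tag{2}$$
For injective $Y$, we have $E(Y)=Y/\mathrm{soc}\,Y$ and $\tau^{-1}Y=0$.

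**Lemma 2.1.** *Partnership is a bijection $Y\mapsto Y'$ between the indecomposables which are not projective-injective. Moreover, $FE(Y)\cong E(Y')$ and $F\tau^{-1}Y\cong\tau^{-1}Y'$ in $\underline{\mathrm{mod}}\,\Gamma$. In particular, every module has a partner, unique up to projective-injective summands.*

*Proof.* Let $0\to Y\xrightarrow{a}E\xrightarrow{b}Z\to0$ be almost split. Since $b$ is onto, $b$ is minimal right almost split in $\underline{\mathrm{mod}}\,\Lambda$, and $a$ is a weak kernel of $b$ there. If $Y$ is nonprojective, then $a$ is stably nonzero. Indeed, in a factorization $Y\to P\to E$ of $a$ through a projective, the first map would factor through $a$. Then $E$ would be a summand of $P$, and $Y$ a node.

Let $0\to Y'\xrightarrow{a'}E'\xrightarrow{b'}FZ\to0$ be almost split, so that $Y'\cong GY$. Then $Fb\cong b'$, whence $FE\cong E'$, and $Fa$, $a'$ are weak kernels of the same map. So $Y$ is projective if and only if $Y'$ is. If neither is projective, $Fa$ and $a'$ are nonzero maps with indecomposable sources which factor through each other, and so $FY\cong Y'$. In both cases, $Y$ and $Y'$ are partners.

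This matches up the noninjective indecomposables. Hence $F$ matches up the remaining nonprojective indecomposables, which are injective and therefore partners. For these, $FE(Y)\cong E(Y')$ holds because spaces of irreducible maps between nonprojective indecomposables may be computed in the stable category. The claim about $\tau^{-1}$ restates $GY\cong Y'$. $\square$

**Lemma 2.2.** *Let $\varepsilon:0\to A\xrightarrow{\iota}B\xrightarrow{q}C\to0$ be exact. Choose partners $A'$, $C'$ of $A$, $C$, together with isomorphisms $g:GA\to A'$, $g_1:GC\to C'$ and $FC\cong C'$ in the respective stable categories. Let $\varepsilon':0\to A'\xrightarrow{\iota'}B'\xrightarrow{q'}C'\to0$ correspond to $\varepsilon$ under* (1).

**(a)** *If $X'\cong FX$ in $\underline{\mathrm{mod}}\,\Gamma$, then $[X,A\oplus C]-[X,B]=[X',A'\oplus C']-[X',B']$. The dual equality holds for maps into $X$ and $X'$ if $X'\cong GX$ in $\overline{\mathrm{mod}}\,\Gamma$.*

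**(b)** *$B$ and $B'$ are partners.*

**(c)** *There are an isomorphism $h:GB\to B'$ in $\overline{\mathrm{mod}}\,\Gamma$ and an automorphism $\psi$ of $C'$ such that $h\circ G\iota=\iota'g$ and $g_1\circ Gq=\psi q'h$ in $\overline{\mathrm{mod}}\,\Gamma$.*

*Proof.* The differences in (a) are the ranks of the connecting maps $\underline{\mathrm{Hom}}(X,C)\to\mathrm{Ext}^1(X,A)$ and $\overline{\mathrm{Hom}}(A,X)\to\mathrm{Ext}^1(C,X)$. These are preserved by (1). Part (b) follows from (a), (2) and Lemma 2.1.

For (c), we work modulo injectives. Suppose two maps $u,u':U\to W$ factor through each other. Then $\mathrm{Aut}(W)u$ and $\mathrm{Aut}(W)u'$ are nonempty open subsets of the vector space $\mathrm{End}(W)u=\mathrm{End}(W)u'$. Thus $u$ and $u'$ differ by an automorphism of $W$.

A map $u$ starting in $A$ factors through $\iota$ if and only if $u_*\varepsilon=0$, and similarly for $\iota'$. Hence $G\iota$ and $\iota'g$ factor through each other. Their targets are isomorphic by (b), which yields $h$. Next, $q$ is a weak cokernel of $\iota$ modulo injectives, since maps from $A$ to injectives extend to $B$. So $g_1\circ Gq\circ h^{-1}$ and $q'$ are both weak cokernels of $\iota'$, and therefore differ by a unit of $\overline{\mathrm{End}}(C')$. This unit lifts to a unit $\psi$ of $\mathrm{End}(C')$. $\square$

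For $M$ of dimension vector $\mathbf d$, put $M_{ss}=\bigoplus S_i^{d_i}$ and $M_{ss}'=\bigoplus (S_i')^{d_i}$, where the $S_i$ are the simple $\Lambda$-modules. From now on, $\mathbf e$ is the dimension vector of $M'_{ss}$.

**Proposition 2.3.** *Every $M$ has a partner $N=\Phi M$, unique up to isomorphism, such that*
$$[X,M_{ss}]-[X,M]=[X',M'_{ss}]-[X',N]\quad\text{for all partners }X,X'.\tag{3}$$

**(a)** *$\Phi$ preserves direct sums, and $\Phi M$ has dimension vector $\mathbf e$.*

**(b)** *The difference $[\Phi M_1,\Phi M_2]-[M_1,M_2]$ depends only on the dimension vectors of $M_1$ and $M_2$.*

**(c)** *Let $\Psi$ be the analogous map for $F^{-1}$. Then $\Psi\Phi M\cong M\oplus Q_{\mathbf d}$, where $Q_{\mathbf d}$ is projective-injective and depends only on $\mathbf d$. In particular, $\Phi$ is injective on isomorphism classes of dimension vector $\mathbf d$.*

*Proof.* Set $\Phi S_i=S_i'$ and induct on length, applying Lemma 2.2 with $A'=\Phi A$ and $C'=\Phi C$. This produces a partner of dimension vector $\mathbf e$ which satisfies (3) and its dual. Uniqueness follows from (2), and (a), (b) follow in turn.

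For (c), note that $\Psi M'_{ss}\cong M_{ss}\oplus Q_{\mathbf d}$ with $Q_{\mathbf d}$ projective-injective, because $M_{ss}$ has no projective-injective summand. Applying (3) for $\Phi$ and for $\Psi$, we find $[X,\Psi\Phi M]=[X,M\oplus Q_{\mathbf d}]$ for all $X$. Now use (2). $\square$

Let $X'$ run through the modules $I$ and $I/\mathrm{soc}\,I$, for $I$ an indecomposable injective $\Gamma$-module, and fix a partner $X$ of each. We refer to the resulting finitely many equations (3) as the *numerical conditions* on $(M,N)$. By (2), they determine the injective summands of $N$. Hence:

**Observation 2.4.** *$N\cong\Phi M$ if and only if $N\cong GM$ in $\overline{\mathrm{mod}}\,\Gamma$ and $(M,N)$ satisfies the numerical conditions.* $\square$

**(B) Families of modules**

A *family* $(M_v)$ over a variety $V$ is a morphism $V\to\mathbf{Rep}_{\mathbf d}(\Lambda)$. The module given by $y\in\mathbf{Rep}_{\mathbf e}(\Gamma)$ is denoted by $N_y$. We use the following standard facts.

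- By Chevalley's theorem, a first order condition on finitely many matrix entries defines a constructible set. If the condition holds at a point with values in an algebraically closed extension of $K$, it holds on a dense open subset of the closure of that point.
- The finite fibers of a morphism restricted to a constructible set have bounded size.
- If a constructible set dominates an irreducible variety $V$, it contains a *multisection*: an irreducible locally closed subset which is dominant and quasi-finite over $V$.
- Every invariant subvariety has an invariant dense open subset with a separated geometric quotient [19]. Consequently, if all orbits in an invariant constructible set $Z$ have dimension $o$, they are all met by a family in $Z$ over a variety of dimension at most $\dim Z-o$.

**Lemma 2.5.** *For projective-injective $Q$, the map $M\mapsto M\oplus Q$ is an open embedding of orbit spaces.*

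*Proof.* Let $U$ be an affine neighborhood of $M\oplus Q$ in its module variety. As $Q$ is projective, the inclusion $Q\to M\oplus Q$ extends to a family of maps $Q\to M_u$. After shrinking $U$, these are injective, and their cokernels form a family $s:U\to\mathbf{Rep}_{\mathbf d}(\Lambda)$. As $Q$ is injective, $M_u\cong M_{s(u)}\oplus Q$. So the image of our map is open, and both the map and its inverse are locally induced by morphisms. $\square$

## 3. Transporting one-parameter families

**(A) Test modules**

Write $H_X(M)=\overline{\mathrm{Hom}}(X,M)$, viewed as a right $\overline{\mathrm{End}}(X)$-module. If $X\to I$ is an injective envelope, $H_X(M)$ is the cokernel of $\mathrm{Hom}(I,M)\to\mathrm{Hom}(X,M)$. We use this description also for infinite dimensional $M$.

Call $X$ a *test module* for $M$ if $H_X(M_1)\cong H_X(M)$ implies $M_1\cong M$ in $\overline{\mathrm{mod}}\,\Lambda$, for all modules $M_1$. In that case,
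$$N\cong GM\ \text{ in }\overline{\mathrm{mod}}\,\Gamma\iff H_{GX}(N)\cong H_X(M),\tag{4}$$
the endomorphism rings being identified by $G$. The right-hand side involves only finitely much information about $G$.

**Lemma 3.1.** *Put $X_0=\Lambda\oplus J\oplus\Lambda/J$. Let $0\to U_0\xrightarrow{f}U_1\xrightarrow{\pi}C\to0$ be exact, and suppose that every map $X_0\to C$ lifts to $U_1$. Then $X=X_0\oplus U_0\oplus U_1$ is a test module for every direct summand $M$ of $C$.*

*Proof.* Let $\theta:H_X(M)\to H_X(M_1)$ be an isomorphism. We may assume that $M$ and $M_1$ have no injective summands. Choose $i:M\to C$ and $r:C\to M$ with $ri=1$. Modulo injectives, $\theta(r\pi)f=\theta(r\pi f)=0$. So $\theta(r\pi)=g\pi$ for some $g:C\to M_1$. Put $h=gi$. Given $u:X_0\to M$, write $iu=\pi\tilde u$. Then
$$hu=g\pi\tilde u=\theta(r\pi\tilde u)=\theta(u).$$
Hence $h$ induces bijections on $H_\Lambda$, $H_J$ and $H_{\Lambda/J}$.

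For modules without injective summands, $H_{\Lambda/J}$ is the socle. So $h$ is injective and maps $\mathrm{soc}\,M$ onto $\mathrm{soc}\,M_1$. Moreover, $\mathrm{Ext}^1(\Lambda/J,-)$ is the cokernel of $H_\Lambda\to H_J$, so that $\mathrm{Ext}^1(\Lambda/J,h)$ is bijective. By the long exact sequence, the cokernel of $h$ has zero socle. Thus $h$ is an isomorphism. $\square$

**Lemma 3.2.** *Let $(M_v)$ be a family over an irreducible variety $V$ of dimension $m\ge1$. After shrinking $V$, there are an integer $D$ and a finite surjection $\nu:V\to W$ onto a dense open set $W\subseteq\mathbb A^{m-1}\times\mathbb A^1$ with the following property. For each $b\in\mathbb A^{m-1}$, some module $X_b$ of dimension at most $D$ is a test module for all $M_v$ with $\nu(v)\in\{b\}\times\mathbb A^1$.*

*Proof.* Assume $V$ affine. By Noether normalization over a perfect field, $K[V]$ is finite and generically étale over $R[s]$, where $R=K[\mathbb A^{m-1}]$. The family is a module $\mathcal M$ over $\Lambda\otimes K[V]$, which we view as a finitely generated $\Lambda\otimes R[s]$-module. Choose $W$ so that $\nu$ is étale over $W$, and so that $\mathrm{Hom}_\Lambda(X_0,\mathcal M)\to\mathrm{Hom}_\Lambda(X_0,\mathcal M(w))$ is onto for $w\in W$. The latter is possible by generic freeness. Over $W$, the module $\mathcal M$ is flat with fibers $\mathcal M(w)=\bigoplus_{\nu(v)=w}M_v$.

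Let $U\subseteq\mathcal M$ be a finitely generated $\Lambda\otimes R$-submodule which generates $\mathcal M$ over $R[s]$, and which contains the images of a finite generating set of the $R[s]$-module $\mathrm{Hom}_\Lambda(X_0,\mathcal M)$. Suppose the kernel of $R[s]\otimes_RU\to\mathcal M$ is generated in degrees at most $l$, with $l\ge1$. Put $U_0=\sum_{i<l}s^iU$ and $U_1=\sum_{i\le l}s^iU$. Then
$$0\to R[s]\otimes_RU_0\xrightarrow{\ 1\otimes u\ \mapsto\ s\otimes u-1\otimes su\ }R[s]\otimes_RU_1\to\mathcal M\to0$$
is exact. Indeed, the first map is injective by comparison of leading terms, and its cokernel is generated by $U$ and satisfies all relations of degree at most $l$.

Specializing at $w=(b,c)\in W$ gives an exact sequence $0\to U_0(b)\to U_1(b)\to\mathcal M(w)\to0$. It satisfies the hypothesis of Lemma 3.1 by the choice of $U$. The modules $U_i(b)$ have bounded dimension and do not depend on $c$. $\square$

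**(B) Formal arcs**

**Lemma 3.3.** *Let $\mathfrak a$ be a left ideal and $\mathfrak b$ a right ideal of a finite dimensional $K$-algebra. If $\varphi$ is congruent to a unit modulo $\mathfrak a$, and also to a unit modulo $\mathfrak b$, then $\varphi+\mathfrak b\mathfrak a$ contains a unit.*

*Proof.* Factoring out the radical, we reduce to the algebra $\mathrm{End}_K(W)$. Then $\mathfrak a$ consists of the maps killing a subspace $W_0$, and $\mathfrak b$ of the maps into a subspace $W_1$. Every element of $\varphi+\mathfrak b\mathfrak a$ is injective on $W_0$ and surjective modulo $W_1$. Assume $\varphi$ has maximal rank in this coset and is singular. Then there are $w\in\ker\varphi\setminus W_0$ and $w_1\in W_1\setminus\operatorname{im}\varphi$. Choose a linear form $\xi$ with $\xi(W_0)=0$ and $\xi(w)=1$. Then $\varphi+w_1\otimes\xi$ lies in the coset and has larger rank, a contradiction. $\square$

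A *lattice* is a $\Lambda[[t]]$-module $L$ which is free of finite rank over $K[[t]]$. Put $L_n=L/t^nL$ and $L_\eta=L[t^{-1}]$. Dimensions involving $L_\eta$ are taken over $K((t))$.

**Proposition 3.4.** *For every $\Lambda$-lattice $L$, there is a $\Gamma$-lattice $L'$ with $L'_1\cong\Phi L_1$ such that, for all $X$:*

**(a)** $[X,L_1]-[X,L_\eta]=[FX,L'_1]-[FX,L'_\eta]$;

**(b)** *$H_X(L_\eta)\cong H_{GX}(L'_\eta)$ as modules over $\overline{\mathrm{End}}(X)\otimes K((t))$.*

*Proof.* Let $p:L_{n+1}\to L_n$ be the projection, and $\iota:L_n\to L_{n+1}$ the map induced by $t$. Both $p\iota$ and $\iota p$ equal $t$. The extensions
$$\varepsilon_n:\ 0\to L_n\xrightarrow{\iota}L_{n+1}\xrightarrow{p^n}L_1\to0$$
satisfy $p_*\varepsilon_n=\varepsilon_{n-1}$. Put $N=N_1=\Phi L_1$, and fix stable isomorphisms $FL_1\cong N$ and $g_1:GL_1\to N$.

We construct $\Gamma[t]$-modules $N_n$, free over $K[t]/(t^n)$, with $N_n/t^{n-1}N_n=N_{n-1}$, and isomorphisms $g_n:GL_n\to N_n$ in $\overline{\mathrm{mod}}\,\Gamma$ which commute with $\iota$ and $p$. We require that $N_n$ be a partner of $L_n$, and that $\iota:N_{n-1}\to N_n$ be the first map of the extension $\varepsilon'_{n-1}$ corresponding to $\varepsilon_{n-1}$.

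Suppose $N_n$ has been constructed. Lemma 2.2 provides
$$\varepsilon_n':\ 0\to N_n\xrightarrow{\iota'}Y\xrightarrow{q'}N\to0,$$
together with $h:GL_{n+1}\to Y$ and $\psi\in\mathrm{Aut}(N)$. Let $p':Y\to N_n$ represent $g_n\circ Gp\circ h^{-1}$. Then $p'\iota'-t$ factors through an injective, and so extends along $\iota'$ to a map factoring through an injective. We may therefore assume that $p'\iota'=t$.

*Claim: $p'$ can in addition be chosen surjective.* Let $\pi:N_n\to N$ be the projection. Since $\pi p'\iota'=0$, we have $\pi p'=\varphi q'$ with $\varphi\in\mathrm{End}(N)$. Consider the one-sided ideals
$$\mathfrak a=\{u\in\mathrm{End}(N)\mid uq'\text{ factors through an injective}\},\qquad\mathfrak b=\pi\circ\mathrm{Hom}(N,N_n).$$
Modulo injectives, $\pi p'=g_1\circ G(p^n)\circ h^{-1}=\psi q'$. Hence $\varphi-\psi\in\mathfrak a$.

We check that $\varphi$ is also congruent to a unit modulo $\mathfrak b$. For $n=1$, we have $\mathfrak b=\mathrm{End}(N)$. For $n\ge2$, let $\sigma$ be the extension $0\to N_{n-1}\xrightarrow{\iota}N_n\xrightarrow{\pi}N\to0$. It has the same first map as $\varepsilon'_{n-1}$, so $\varepsilon'_{n-1}=\chi^*\sigma$ for an automorphism $\chi$ of $N$. The triple $(p,p',\varphi)$ is a morphism $\varepsilon_n'\to\sigma$. By naturality of (1),
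$$\varphi^*\sigma=p_*\varepsilon_n'=\varepsilon'_{n-1}=\chi^*\sigma.$$
Thus $\varphi-\chi\in\mathfrak b$.

By Lemma 3.3, some $\varphi+\sum\pi s_ju_j$ with $s_j:N\to N_n$ and $u_j\in\mathfrak a$ is invertible. Replace $p'$ by $p'+\sum s_ju_jq'$. This changes neither the stable class of $p'$ nor the equation $p'\iota'=t$. Now $\pi p'$ is onto, and the image of $p'$ contains $tN_n=\ker\pi$. The claim follows.

Let $t$ act on $Y$ as $\iota'p'$. Then $p'$ is $t$-linear, $t^{n+1}Y=0$, and $t^n=\iota't^{n-1}p'$ has rank $\dim N$. As $\dim Y=(n+1)\dim N$, the module $Y$ is free over $K[t]/(t^{n+1})$, and $p'$ identifies $Y/t^nY$ with $N_n$. Setting $N_{n+1}=Y$ and $g_{n+1}=h$ completes the induction. Put $L'=\varprojlim N_n$.

(a) For large $n$, the image of $\mathrm{Hom}(X,L_{n+1})$ in $\mathrm{Hom}(X,L_1)$ equals that of $\mathrm{Hom}(X,L)$, and so has dimension $[X,L_\eta]$. Hence $[X,L_1]-[X,L_\eta]$ is the dimension of the kernel of $\iota_*:\mathrm{Ext}^1(X,L_n)\to\mathrm{Ext}^1(X,L_{n+1})$. The same holds for $L'$, and the two kernels are identified by (1) and the $g_n$.

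(b) Inverse limits of finite dimensional vector spaces are exact. Therefore
$$H_X(L)=\varprojlim H_X(L_n)\cong\varprojlim H_{GX}(N_n)=H_{GX}(L'),$$
compatibly with the actions of $\overline{\mathrm{End}}(X)$ and $K[[t]]$. Now invert $t$. $\square$

**(C) Curves**

**Theorem 3.5.** *Let $(M_c)$ be a family over a smooth irreducible curve $C$, and let $K[[t]]$ be the completed local ring at $c_0\in C$. There is a morphism $\gamma:\operatorname{Spec}K[[t]]\to C\times\mathbf{Rep}_{\mathbf e}(\Gamma)$ over $C$ with the following property. If $Y$ is the closure of its image, then $N_y\cong\Phi M_c$ holds both at $\gamma(0)=(c_0,y_0)$ and for all $(c,y)$ in a dense open subset of $Y$.*

*Proof.* The family defines a lattice $L$ at $c_0$. Choose bases of the lattice $L'$ of Proposition 3.4 to obtain $\gamma$. By Lemma 3.2, some $X$ is a test module for almost all $M_c$. Consider the first order condition on $(c,y)$ that $H_{GX}(N_y)\cong H_X(M_c)$ and that $(M_c,N_y)$ satisfy the numerical conditions. By Proposition 3.4, combined with (3) for $L_1$, it holds at the generic point of $\gamma$. So it holds on a dense open subset of $Y$. Since $Y$ dominates $C$, the assertion follows from (4) and Observation 2.4. $\square$

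**Corollary 3.6.** *In this situation, let $T$ be a closed invariant subset of $\mathbf{Rep}_{\mathbf e}(\Gamma)$ which contains $\Phi M_c$ for almost all $c$.*

**(a)** $\Phi M_{c_0}\in T$.

**(b)** *Let $T^\circ\subseteq T$ be an invariant open subset with a separated geometric quotient $\kappa$, and let $(\widetilde N_c)$ be a family in $T^\circ$ with $\widetilde N_c\cong\Phi M_c$ for almost all $c$. If $\Phi M_{c_0}\in T^\circ$, then $\widetilde N_{c_0}\cong\Phi M_{c_0}$.*

*Proof.* We have $Y\subseteq C\times T$, which gives (a). The equation $\kappa(y)=\kappa(\widetilde N_c)$ holds on a dense subset of $Y\cap(C\times T^\circ)$, and hence at $(c_0,y_0)$. $\square$

## 4. Families in several parameters

For a base of higher dimension, the test modules $X_b$ move, and nothing is known about the way $G$ acts on their endomorphisms as $b$ varies. We treat this action as an unknown in a finite dimensional space, and pin down its effect on finitely many slices.

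**Theorem 4.1.** *For every family $(M_v)$ over a variety $V$, the set $\{(v,y)\mid N_y\cong\Phi M_v\}$ is constructible.*

*Proof.* We induct on $m=\dim V$, for $\Phi$ and $\Psi$ and all dimension vectors simultaneously. The case $m=0$ is trivial. Let $m\ge1$. We may assume $V$ irreducible. By induction, we may replace $V$ by any irreducible variety of dimension $m$ which dominates it.

Consider the generic quotient of the closure of $\mathrm{GL}(\mathbf d)\cdot\{M_v\}$. If its dimension is less than $m$, the general $M_v$ are isomorphic to members of a family of smaller dimension, and we are done. Otherwise we shrink $V$ so that each isomorphism class occurs only finitely often and $[M_v,M_v]$ is constant. We also assume that the conclusion of Lemma 3.2 holds.

*Step 1. We may assume that there is a family $(\widetilde N_v)$ of $\Gamma$-modules such that every point of $V$ lies on a curve along which $\widetilde N_v\cong\Phi M_v$, with finitely many exceptions.*

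Let $D'$ bound $\dim\Phi X$ for $\dim X\le D$. Let $P$ be the set of quadruples $p=(b,X,X',\alpha)$ of the following kind. Here $b\in\mathbb A^{m-1}$; $X$ and $X'$ are points of module varieties of $\Lambda$ and $\Gamma$, of dimensions at most $D$ and $D'$ as modules; and $\alpha:\mathrm{End}_K(X)\to\mathrm{End}_K(X')$ is a linear map which induces an algebra isomorphism $\overline{\mathrm{End}}(X)\cong\overline{\mathrm{End}}(X')$. The set $P$ is constructible.

For $v$ lying over $\{b\}\times\mathbb A^1$, let $Z_p(v)$ be the set of $y\in\mathbf{Rep}_{\mathbf e}(\Gamma)$ such that $H_{X'}(N_y)\cong H_X(M_v)$ along $\alpha$, and such that $(M_v,N_y)$ satisfies the numerical conditions. This is a constructible condition on $(p,v,y)$. Call $p$ *correct at* $c$ if $(b,c)\in W$ and $Z_p(v)$ is the orbit of $\Phi M_v$ for all $v\in\nu^{-1}(b,c)$. By (4) and Observation 2.4, the modules $X_b$, $\Phi X_b$ and the functor $G$ give a quadruple $p_b$ which is correct at every $c$ with $(b,c)\in W$.

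For $p,p'\in P$ over the same $b$, consider the set of those $c$ with $(b,c)\in W$ for which $Z_p(v)=Z_{p'}(v)$ on $\nu^{-1}(b,c)$. These sets are the fibers of a constructible set. So there is an integer $r$ such that each of them has at most $r$ elements or is cofinite in $\mathbb A^1$. Comparing with $p_b$, we see that a quadruple which is correct at $r+1$ values of $c$ is correct at almost all values.

Choose distinct $c_0,\dots,c_r$ such that each slice $\mathbb A^{m-1}\times\{c_i\}$ meets $W$. Let $P^*$ consist of the quadruples which are correct at all $c_i$. The preimages of the slices in $V$ have dimension $m-1$. Hence $P^*$ is constructible, by the induction hypothesis. It contains $p_b$ for general $b$, and so has a multisection $B$ over $\mathbb A^{m-1}$.

Let $V_1$ be a component of $V\times_{\mathbb A^{m-1}}B$ which dominates $V$. It has dimension $m$. The nonempty fibers of $V_1\to B$ are of pure dimension one and quasi-finite over $\mathbb A^1$. At almost all points $(v,p)$ of each fiber, $Z_p(v)$ is the orbit of $\Phi M_v$. Thus $\{(v,p,y)\mid (v,p)\in V_1,\ y\in Z_p(v)\}$ dominates $V_1$. Let $V_2$ be a multisection. Its nonempty fibers over $B$ are again of pure dimension one, and the coordinate $y$ gives the required family. Replace $V$ by $V_2$. As $V_2\to V$ is quasi-finite, each isomorphism class still occurs only finitely often.

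*Step 2. The exceptions lie in a proper closed subset of $V$.*

Let $T$ be the closure of $\mathrm{GL}(\mathbf e)\cdot\{\widetilde N_v\}$. Choose an invariant dense open $T^\circ\subseteq T$ with a separated geometric quotient and with orbits of constant dimension $o$. Shrink $V$ so that all $\widetilde N_v$ lie in $T^\circ$. Then $\dim T\le m+o$. By Proposition 2.3(b), $[\Phi M_v,\Phi M_v]$ is constant, so all $\Phi M_v$ have orbits of dimension $o$.

Apply Corollary 3.6 to the normalizations of the curves of Step 1. It shows that $\Phi M_v\in T$ for all $v$, and that $\Phi M_v\cong\widetilde N_v$ whenever $\Phi M_v\in T^\circ$.

The orbits of dimension $o$ in $T\setminus T^\circ$ form a constructible set of dimension less than $m+o$. They are therefore all met by a family $(N'_w)$ over a variety $V'$ of dimension less than $m$. By the induction hypothesis for $\Psi$, the set
$$\{(v,w)\in V\times V'\mid\Psi N'_w\cong M_v\oplus Q_{\mathbf d}\}$$
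is constructible. It has finite fibers over $V'$, and hence dimension less than $m$. By Proposition 2.3(c), its projection to $V$ contains every $v$ with $\Phi M_v\notin T^\circ$.

So $\Phi M_v\cong\widetilde N_v$ on a dense open subset of $V$. Over this subset, the set in the theorem is constructible, which completes the induction. $\square$

## 5. Relating the module varieties of $\Lambda$ to those of $\Gamma$

**Theorem 5.1.** *For every $\mathbf d$, the map $\Phi:\mathbf{Rep}_{\mathbf d}(\Lambda)/\mathrm{GL}(\mathbf d)\to\mathbf{Rep}_{\mathbf e}(\Gamma)/\mathrm{GL}(\mathbf e)$ is an open embedding.*

*Proof.* The preimage of a closed invariant set is constructible by Theorem 4.1, and closed under limits along curves by Corollary 3.6(a). Hence it is closed. So $\Phi$ is continuous and injective, and the same holds for $\Psi$. For open $\mathcal U$, the set $\Psi\Phi(\mathcal U)$ is open by Proposition 2.3(c) and Lemma 2.5. Thus $\Phi(\mathcal U)=\Psi^{-1}(\Psi\Phi(\mathcal U))$ is open.

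Let $\mathcal C$ be an invariant subvariety, $\mathcal C'$ the closure of $\Phi(\mathcal C)$, and $f\in K(\mathcal C')^{\mathrm{GL}}$. The function $f\circ\Phi$ is defined on a dense open subset of $\mathcal C$ and has constructible graph. In characteristic zero, it is therefore rational.

In characteristic $\ell>0$, we have $(f\circ\Phi)^q=g$ on a dense open set, where $g$ is regular and $q$ is a power of $\ell$. Take $q$ minimal, and suppose $q>1$. Then $g$ is not an $\ell$-th power in $K(\mathcal C)$, whence $dg\ne0$. Inside the open set, choose a smooth curve $C$ and a point $c_0$ at which $g|_C$ has nonzero derivative. With $Y$ and $\gamma$ as in Theorem 3.5, we have $Y\subseteq C\times\mathcal C'$, and $f(y)^q=g(c)$ near $\gamma(0)$. Pulling back along $\gamma$, we find that $g|_C$ is a $q$-th power in $K[[t]]$, a contradiction. Hence $q=1$.

So there is a field homomorphism $\Phi^*:K(\mathcal C')^{\mathrm{GL}}\to K(\mathcal C)^{\mathrm{GL}}$, and likewise $\Psi^*$. The composite $\Phi^*\Psi^*$ is an isomorphism by Lemma 2.5. Therefore $\Phi^*$ is an isomorphism. $\square$

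Recall from [5] that every irreducible component is the closure of a direct sum of generically indecomposable components. This is its Kac decomposition.

**Corollary 5.2.** *Let $\mathcal C\subseteq\mathbf{Rep}_{\mathbf d}(\Lambda)$ be an invariant subvariety, let $\mathcal C'$ be the closure of $\Phi(\mathcal C)$, and let $M,M_1$ have dimension vector $\mathbf d$.*

**(a)** *$M\in\mathcal C$ if and only if $\Phi M\in\mathcal C'$. In particular, $M_1$ degenerates to $M$ if and only if $\Phi M_1$ degenerates to $\Phi M$.*

**(b)** *$\mathcal C$ is an irreducible component if and only if $\mathcal C'$ is. If $\mathcal C=\overline{\mathcal C_1\oplus\dots\oplus\mathcal C_k}$ is the Kac decomposition, then $\mathcal C'=\overline{\mathcal C_1'\oplus\dots\oplus\mathcal C_k'}$. Up to projective-injective summands, this is the Kac decomposition of $\mathcal C'$.*

**(c)** *For $M\in\mathcal C$, the orbits of $M$ in $\mathcal C$ and of $\Phi M$ in $\mathcal C'$ have the same codimension.*

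**(d)** *The module scheme of $\Lambda$ is smooth at $M$ if and only if that of $\Gamma$ is smooth at $\Phi M$.*

*Proof.* Since the groups are connected, invariant subvarieties correspond to irreducible closed subsets of the orbit spaces. So (a) and (b) follow from Theorem 5.1, the additivity of $\Phi$, and Lemma 2.1.

The first codimension in (c) equals $\operatorname{trdeg}K(\mathcal C)^{\mathrm{GL}}+[M,M]-[M_1,M_1]$, for $M_1$ general in $\mathcal C$. This number is preserved, by Theorem 5.1 and Proposition 2.3(b).

By Voigt's lemma [6], the module scheme is smooth at $M$ precisely when $\dim\mathrm{Ext}^1(M,M)$ equals the largest codimension of the orbit of $M$ in a component. So (d) follows from (1), (b) and (c). $\square$

**Example 5.3.** The embedding need not be onto. Take $\Lambda=\Gamma=K[x]/(x^3)$, let $F$ be the syzygy functor, and denote modules by partitions. Then $\Phi(1)=(2)$, $\Phi(2)=(3,1)$ and $\Phi(3)=(3,3)$. The orbits $(3)$, $(2,1)$, $(1,1,1)$ are sent to $(3,3)$, $(3,2,1)$, $(2,2,2)$. These form an open subset of $\mathbf{Rep}_6(\Lambda)$.

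**Example 5.4.** Nodes must be excluded from Theorem 5.1. The algebra $\Lambda=K[x]/(x^2)$ is stably equivalent to the path algebra of a single arrow. Its two modules of dimension $2$ would have to go to linear maps with kernels of dimensions $0$ and $2$. An open set containing both also contains maps with kernel of dimension $1$.

## 6. Arbitrary algebras. The dense orbit property

We now drop all hypotheses on $\Lambda$ and $\Gamma$. Let $\mathrm{Ind}(\Lambda)$ be the set of irreducible components, in all dimension vectors, whose general modules are indecomposable and nonprojective.

**Theorem 6.1.** *Every $K$-linear stable equivalence $F$ induces a bijection $\mathrm{Ind}(\Lambda)\to\mathrm{Ind}(\Gamma)$, $\mathcal C\mapsto\widetilde{\mathcal C}$. The functor $F$ matches up the isomorphism classes in suitable dense open subsets of $\mathcal C$ and $\widetilde{\mathcal C}$, and thereby induces an isomorphism $K(\mathcal C)^{\mathrm{GL}}\cong K(\widetilde{\mathcal C})^{\mathrm{GL}}$.*

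*Proof.* Simple blocks affect neither the stable category nor $\mathrm{Ind}$, so we discard them.

First suppose there are no nodes. For general $M\in\mathcal C$, we have $\Phi M\cong M'\oplus Q$, where $M'$ is the indecomposable representing $FM$, and $Q$ is projective-injective and independent of $M$. By Corollary 5.2(b) and Lemma 2.5, $\mathcal C'=\overline{\widetilde{\mathcal C}\oplus Q}$ for a unique component $\widetilde{\mathcal C}$. It has the stated properties by Theorem 5.1 and Lemma 2.5. The same construction for $F^{-1}$ gives the inverse map.

Next let $S$ be a node of $\Lambda$, at the vertex $x$. Splitting $x$ into a sink and a source yields an algebra $\Lambda^x$ with one node fewer. Send $M$ to the $\Lambda^x$-module with $e_xJM$ at the sink and $e_xM/e_xJM$ at the source. By [14], this defines a stable equivalence. We verify the theorem for it.

Let $\rho_+$ and $\rho_-$ be the ranks of the combined maps into and out of $e_xM$. Then $\rho_++\rho_-\le d_x$, with equality exactly when $S$ is not a summand of $M$. So the locus $\{\rho_+=r,\ \rho_-=d_x-r\}$ is open. Projecting to the subspace $e_xJM$ identifies this locus with $\mathrm{GL}(d_x)\times_P\mathcal U$ [10, Section 3]. Here $P$ is a parabolic subgroup whose unipotent radical acts trivially on $\mathcal U$. The set $\mathcal U$ is the open subset of a module variety of $\Lambda^x$ on which neither of the two new simple modules is a summand.

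This matches up components and their fields of invariants, apart from three components which are points. Of these, $S$ corresponds to the simple at the new source. The simple at the new sink is projective, and so does not contribute to $\mathrm{Ind}(\Lambda^x)$.

Finally, any stable equivalence is a composite of such splittings, a stable equivalence between algebras without nodes, and inverses of splittings. $\square$

Following [4], $\Lambda$ has the *dense orbit property* if every irreducible component of every $\mathbf{Rep}_{\mathbf d}(\Lambda)$ has a dense orbit. It has *finite general representation type* [9] if, in addition, only finitely many components are generically indecomposable. We do not know whether the first property implies the second; compare the Brauer–Thrall type conjecture in [9]. However, both depend only on the stable category.

**Theorem 6.2.** *The dense orbit property and finite general representation type are invariant under $K$-linear stable equivalence.*

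*Proof.* By Kac decomposition, the dense orbit property need only be checked on generically indecomposable components. The finitely many components of indecomposable projectives have dense orbits. By [19], a component has a dense orbit precisely when its field of rational invariants is $K$. Now apply Theorem 6.1. $\square$

Finite representation type is evidently invariant under stable equivalence as well. So the positive results of [4] extend to whole stable equivalence classes. For algebras with vanishing radical square, the following is [2, Theorem 7.2].

**Corollary 6.3.** *Suppose $\Lambda$ is stably equivalent to a hereditary algebra, to a string algebra, or to a connected algebra with a preprojective component. Then $\Lambda$ has the dense orbit property if and only if it has finite representation type.* $\square$

Theorem 6.1 also applies to autoequivalences.

**Corollary 6.4.** *If $F$ is a $K$-linear stable autoequivalence of $\Lambda$ and $S$ is a nonprojective simple module, then the indecomposable modules $F^iS$, $i\in\mathbb Z$, all have open orbits. In particular, over a self-injective algebra of finite general representation type, every nonprojective simple module is periodic.*

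*Proof.* The point $S$ belongs to $\mathrm{Ind}(\Lambda)$. By Theorem 6.1, so does the orbit closure of each $F^iS$. For the last assertion, let $F$ be the syzygy functor. $\square$

## References

1. M. Auslander, I. Reiten and S. O. Smalø, *Representation Theory of Artin Algebras*, Cambridge Univ. Press, 1995.
2. F. M. Bleher, T. Chinburg and B. Huisgen-Zimmermann, *The geometry of finite dimensional algebras with vanishing radical square*, J. Algebra 425 (2015), 146–178.
3. F. M. Bleher and J. A. Vélez-Marulanda, *Deformations of complexes for finite dimensional algebras*, J. Algebra 491 (2017), 90–140.
4. C. Chindris, R. Kinser and J. Weyman, *Module varieties and representation type of finite-dimensional algebras*, Int. Math. Res. Not. (2015), 631–650.
5. W. Crawley-Boevey and J. Schröer, *Irreducible components of varieties of modules*, J. reine angew. Math. 553 (2002), 201–220.
6. P. Gabriel, *Finite representation type is open*, Lecture Notes in Math. 488, Springer, 1975, 132–155.
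7. K. R. Goodearl and B. Huisgen-Zimmermann, *Closures in varieties of representations and irreducible components*, Algebra Number Theory 12 (2018), 379–410.
8. V. G. Kac, *Infinite root systems, representations of graphs and invariant theory, II*, J. Algebra 78 (1982), 141–162.
9. R. Kinser and D. Lara, *On algebras of finite general representation type*, arXiv:2204.02847.
10. R. Kinser and A. C. Lőrincz, *Representation varieties of algebras with nodes*, arXiv:1810.10997.
11. H. Krause, *Stable equivalence preserves representation type*, Comment. Math. Helv. 72 (1997), 266–284.
12. H. Krause, *Generic modules over Artin algebras*, Proc. London Math. Soc. 76 (1998), 276–306.
13. H. Krause and G. Zwara, *Stable equivalence and generic modules*, Bull. London Math. Soc. 32 (2000), 615–618.
14. R. Martínez-Villa, *Algebras stably equivalent to l-hereditary*, Lecture Notes in Math. 832, Springer, 1980, 396–431.
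15. R. Martínez-Villa, *Properties that are left invariant under stable equivalence*, Comm. Algebra 18 (1990), 4141–4169.
16. R. S. Palais, *Some analogues of Hartogs' theorem in an algebraic setting*, Amer. J. Math. 100 (1978), 387–405.
17. S. Pan, *Hochschild operations and other invariants of stable equivalences of Morita type*, arXiv:2611.32253.
18. A. Rizzardo and M. Van den Bergh, *Scalar extensions of derived categories and non-Fourier–Mukai functors*, Adv. Math. 281 (2015), 1100–1144.
19. M. Rosenlicht, *A remark on quotient spaces*, An. Acad. Brasil. Ci. 35 (1963), 487–489.
20. A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992), 46–64.
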